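# Single-file three-body problem with arbitrary masses and two- and three-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed equation for all trimer energies of three particles that keep their order on a line and interact through zero-range two- and three-body forces. The three masses, the two pair scattering lengths, and the three-body scattering length are arbitrary. The known relation for three identical bosons is a special case. We find the exact number of trimers, the point at which the shallowest one unbinds, and the density of continuum states at the three-body contact. For particles that can pass through each other, the solution gives a lower bound on the ground-state energy at any masses.

---

Identical bosons on a line with a two-body contact interaction are solved by the Bethe ansatz [1,2]. A three-body contact force destroys this integrability. Its strength depends only logarithmically on the three-body scattering length $a_3$ [3], so it matters over a very wide range of this parameter. Guijarro *et al.* [4] have shown that the trimer energies of three bosons with both forces still obey a closed equation, and that there are always two trimers when pairs attract. Nishida [5] solved the same problem numerically, Pricoupenko [6] recast it in terms of a pseudopotential, and Tanaka and Nishida [7] have recently studied cluster scattering in this model. The derivation of Ref. [4] expands in Bethe-ansatz states and is therefore tied to equal masses and a single two-body scattering length.

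Arbitrary masses have been treated exactly when the particles keep their order and there is no three-body force. The problem is then that of a wedge with impedance faces, solved by Malyuzhinets [8] and applied to three-body scattering by McGuire and Hurst [9]. Kartavtsev and Malykh [10] have recently given its bound-state energies, which generalize Ursell's edge waves on a sloping beach [11,12]. Beach waves with a logarithmic singularity at the apex go back to Roseau [13]. A three-body force requires the constant that accompanies this logarithm, which to our knowledge has not been evaluated in closed form for a general wedge.

In this paper we calculate this constant and obtain the trimer equation, Eq. (15), for arbitrary masses and scattering lengths. We follow Ref. [4] in reducing the problem to a Green's function with its source at the triple coincidence, and we write this function as a contour integral of the type used in Refs. [8,13]. The new step is a difference equation for its regular part, which can be solved without integrability. We then count the trimers. In particular, we find that having exactly two of them for every $a_3$ results from a threshold resonance of the equal-mass system.

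Consider particles of masses $m_1,m_2,m_3$ at positions $x_1<x_2<x_3$, and set $\hbar=1$. Each neighboring pair obeys $\partial\psi/\partial r=-\psi/a_{ij}$ when its separation $r$ tends to zero. The scattering lengths $a_{12}$ and $a_{23}$ can have either sign or be infinite. This condition models hard-core particles with a short-range attraction. It also holds for identical bosons with the usual $\delta$ interaction, whose wave function is fixed by one ordering. The model thus contains the three bosons of Ref. [4], as well as two such bosons next to a hard-core particle of any mass.

We choose a reference mass $m$, write $E=-\kappa^2/m$, and define the hyperradius by $\rho^2=(2/m)\sum_i m_i(x_i-X)^2$, where $X$ is the center of mass. In polar coordinates $(\rho,\theta)$ the relative motion takes place in the wedge $W=\{0<\theta<\alpha\}$, with faces $\Gamma_1$ at $\theta=0$ and $\Gamma_2$ at $\theta=\alpha$. The parameters are

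$$
\cos\alpha=\sqrt{\frac{m_1m_3}{(m_1+m_2)(m_2+m_3)}},\qquad
b_1=\frac{\sqrt{m/2\mu_{12}}}{a_{12}},\qquad
b_2=\frac{\sqrt{m/2\mu_{23}}}{a_{23}},
\tag{1}
$$

where $\mu_{ij}$ are the reduced masses. Note that $0<\alpha<\pi/2$. With $\partial_n$ the outward normal derivative, the Schrödinger equation reads

$$
(-\nabla^2+\kappa^2)\psi=0\ \text{ in } W,\qquad \partial_n\psi=b_j\psi\ \text{ on }\Gamma_j .
\tag{2}
$$

A pair with $b_j>0$ forms a dimer of energy $-b_j^2/m$. The continuum starts at $\kappa_c=\max(b_1,b_2,0)$, and by a trimer we mean a bound state with $\kappa>\kappa_c$.

The three-body force is the usual two-dimensional point interaction [14], $\psi\propto\ln(\rho/a_3)+o(1)$ as $\rho\to0$. Since $K_0(\kappa\rho)=-\ln(\kappa\rho e^\gamma/2)+o(1)$, with $\gamma$ Euler's constant, this means

$$
\psi=A\,K_0(\kappa\rho)+v,\qquad v(0)=A\ln\frac{\kappa a_3e^\gamma}{2},
\tag{3}
$$

where $v$ and $\nabla v$ are square integrable. We denote by $H_0$ the operator $-\nabla^2$ with the boundary conditions (2) and no three-body force.

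Let $G=K_0+v$ be the solution of Eq. (2) with $A=1$. The function $v$ is determined by

$$
Q(u,v)\equiv\int_W(\nabla u\cdot\nabla v+\kappa^2uv)-\sum_j b_j\int_{\Gamma_j}uv=\sum_j b_j\int_{\Gamma_j}uK_0
\tag{4}
$$

for all $u$ of finite energy. It exists and is unique unless $-\kappa^2$ is in the spectrum of $H_0$. Because $K_0/\alpha$ is the Neumann Green's function with its source at the apex,

$$
R\equiv v(0)=\frac1\alpha\sum_j b_j\int_{\Gamma_j}K_0\,(K_0+v).
\tag{5}
$$

The trimer condition is $\ln(\kappa a_3e^\gamma/2)=R$. By scaling, $R$ depends only on $b_j/\kappa$, and we set $b_j=-\kappa\cos\phi_j$. Equations (4) and (5) show that $R$ is analytic near $b_1=b_2=0$ and meromorphic in $\kappa$ for $\kappa>\kappa_c$. It is therefore enough to calculate it for repulsive pairs. We allow complex $\phi_j$ with $|\mathrm{Re}\,\phi_j|<\pi/2$. Then $\mathrm{Re}\,b_j<0$, so Eq. (4) remains uniquely solvable and $R$ is analytic in $\phi_j$.

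In order to construct $G$, we introduce a function of the Malyuzhinets type,

$$
d(w;\phi)=\sin\frac{\pi w}{2\alpha}\,
\exp\int_0^\infty\left[\frac{\cosh\phi x\,\cosh(\alpha-w)x}{\cosh(\pi x/2)}-1\right]\frac{dx}{x\sinh\alpha x}.
\tag{6}
$$

It is analytic in a neighborhood of the strip $0\le\mathrm{Re}\,w\le2\alpha$ and even about $w=\alpha$. To find its asymptotics, extend the integral to the whole real axis, split $\cosh(\alpha-w)x$ into exponentials, and move each one to the line $\mathrm{Im}\,x=\pm1/2$ on which it is small. The double pole at $x=0$ and the term $-1$ cancel the growth of the sine. This leaves $d=(1-e^{\pm i\pi w/\alpha})\exp[O(e^{-|\mathrm{Im}\,w|/2})]$ for $\mathrm{Im}\,w\to\pm\infty$, uniformly in the strip.

We will twice use the integral

$$
2\int_0^\infty\frac{\sinh px\,\cosh qx}{x\cosh(\pi x/2)}\,dx=\ln\frac{\cos q+\sin p}{\cos q-\sin p},
\qquad |\mathrm{Re}\,p|+|\mathrm{Re}\,q|<\frac\pi2,
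\tag{7}
$$

which follows by integrating $\int_0^\infty\cosh yx\,dx/\cosh(\pi x/2)=1/\cos y$ over $y$. With $p=w$ and $q=\phi$ it gives $d(w;\phi)/d(-w;\phi)=-(\cos\phi-\sin w)/(\cos\phi+\sin w)$. Hence the product $D(w)=d(w;\phi_1)\,d(\alpha-w;\phi_2)$ has the property that

$$
(\sin w+\cos\phi_1)D(w)\quad\text{and}\quad(\sin w+\cos\phi_2)D(\alpha-w)\quad\text{are odd in } w.
\tag{8}
$$

We claim that

$$
G(\rho,\theta)=\frac1{2i}\int_{c-i\infty}^{c+i\infty}D(w)\,e^{-\kappa\rho\cos(w-\theta)}\,dw,\qquad 0\le c\le\alpha .
\tag{9}
$$

The integral converges and is independent of $c$ because $|c-\theta|<\pi/2$. It solves the Helmholtz equation and decays exponentially at large $\rho$. On $\Gamma_1$ the operator $\partial_n-b_1$ multiplies the integrand by $\kappa(\sin w+\cos\phi_1)$, so for $c=0$ the integral vanishes by Eq. (8). The choice $c=\alpha$ gives the condition on $\Gamma_2$.

Replacing $D$ by 1 in Eq. (9) gives $K_0(\kappa\rho)$. Since $D-1=O(e^{-|\mathrm{Im}\,w|/2})$, the difference $v=G-K_0$ is continuous and $\nabla v=O(\rho^{-1/2})$ at the apex. Thus $v$ has finite energy, which proves the claim, and

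$$
R(\phi_1,\phi_2)=\frac1{2i}\int_{c-i\infty}^{c+i\infty}[D(w)-1]\,dw .
\tag{10}
$$

We evaluate this integral by shifting $\phi_1$. Fix a real $\phi_2\in[0,\pi/2)$, take $|\mathrm{Re}\,\phi|<\pi/2-\alpha$, and let $D_\pm$ correspond to $\phi_1=\phi\pm\alpha$. Equation (7) with $p=\phi$ and $q=\alpha-w$ gives

$$
Y(w)\equiv\frac{D_+(w)}{\cos(\alpha-w)+\sin\phi}=\frac{D_-(w)}{\cos(\alpha-w)-\sin\phi}.
\tag{11}
$$

The function $Y$ is analytic for $0\le\mathrm{Re}\,w\le\alpha$, decays exponentially along this strip, and satisfies $D_+-D_-=2Y\sin\phi$. We now use the identity

$$
[\sin w+\cos(\phi-\alpha)]\,[\cos(\alpha-w)-\sin\phi]=[\cos w-\sin(\phi-\alpha)]\,[\cos\phi-\sin(\alpha-w)] .
$$

The first factor on the right is even in $w$. Equation (8) for $D_-$ therefore shows that $[\cos\phi-\sin(\alpha-w)]Y$ is odd about $w=0$. It also shows directly that $[\cos\phi_2+\sin(\alpha-w)]Y$ is odd about $w=\alpha$.

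Put $P=\sin(\alpha-w)Y$ and let $I$ be the integral of $Y$ along any vertical line in the strip. The two symmetries give

$$
(\cos\phi+\cos\phi_2)\,I=\lim_{T\to\infty}\left[\int_{-iT}^{iT}P\,dw-\int_{\alpha-iT}^{\alpha+iT}P\,dw\right]=2i\alpha .
$$

The last equality is Cauchy's theorem for the rectangle, since $P\to\mp i$ as $\mathrm{Im}\,w\to\pm\infty$. Inserting $I$ into Eq. (10), we arrive at

$$
R(\phi+\alpha,\phi_2)-R(\phi-\alpha,\phi_2)=\frac{2\alpha\sin\phi}{\cos\phi+\cos\phi_2}.
\tag{12}
$$

Using $\int_0^\infty\sinh yx\,dx/\sinh\pi x=\frac12\tan(y/2)$, one checks that Eq. (12) is also satisfied by

$$
R_*(\phi_1,\phi_2)=2\alpha\int_0^\infty\frac{\cosh\phi_1x\,\cosh\phi_2x-\cosh^2(\pi x/2)}{\sinh\alpha x\,\sinh\pi x}\,dx .
\tag{13}
$$

Consequently $R-R_*$ extends to an entire function of $\phi_1$ with period $2\alpha$. As usual for such difference equations [15], a growth bound removes this freedom.

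For $|\mathrm{Re}\,\phi_1|\le\alpha$ we have $R_*=O(1+|\phi_1|^2)$. In the same strip $-\mathrm{Re}\,b_j\ge|b_j|\cos\alpha$. Setting $u=\bar v$ in Eq. (4) and taking the real part then gives

$$
\cos\alpha\sum_j|b_j|\,\|v\|_j^2\le\sum_j|b_j|\,\|v\|_j\|K_0\|_j,
$$

where $\|\cdot\|_j$ is the $L^2$ norm on $\Gamma_j$. By the Cauchy–Schwarz inequality and Eq. (5), $|R|\le C(|b_1|+|b_2|)=O(e^{|\mathrm{Im}\,\phi_1|})$. Every nonconstant Fourier mode $e^{i\pi n\phi_1/\alpha}$ grows faster than this in one direction, because $\pi/\alpha>2$. Hence $R-R_*$ does not depend on $\phi_1$, and by symmetry it does not depend on $\phi_2$. Both functions vanish as $\phi_1,\phi_2\to\pi/2$, so $R=R_*$.

The result can be expressed through a single even function,

$$
\Lambda(y)=\alpha\int_0^\infty\frac{\cosh yx-1}{\sinh\alpha x\,\sinh\pi x}\,dx,
\tag{14}
$$

which is, up to constants, the logarithmic derivative of the double sine function [15]. For all masses and all real $b_1$ and $b_2$, the trimer energies $E=-\kappa^2/m$ are given by the roots $\kappa>\kappa_c$ of

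$$
\boxed{\;\ln\frac{\kappa a_3e^\gamma}{2}=\Lambda(\phi_1+\phi_2)+\Lambda(\phi_1-\phi_2)-\Lambda(\pi),\qquad \cos\phi_j=-\frac{b_j}{\kappa}.\;}
\tag{15}
$$

Here $\phi_j\in[0,\pi)$, or $\phi_j$ is imaginary if $b_j<-\kappa$. The integral (14) converges for $|\mathrm{Re}\,y|<\pi+\alpha$. The remaining range is covered by

$$
\Lambda(\pi+y)=\Lambda(\pi-y)+\pi\tan\frac{\pi y}{2\alpha},
\tag{16}
$$

which follows directly from Eq. (14).

We must still check that no trimer is missed. A trimer with $A=0$ in Eq. (3) would be an eigenfunction of $H_0$ that vanishes at the apex. A trimer with $A\ne0$ at an eigenvalue of $H_0$ would, by Green's identity, force the corresponding eigenfunction to vanish there. It is thus sufficient to show that a real eigenfunction $\psi$ of $H_0$ with $\kappa>\kappa_c$ has $\psi(0)\neq0$. This also makes every such eigenvalue a true pole of $R$, the residue being proportional to $\psi(0)^2$.

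The restriction of $\psi$ to any nodal domain is a trial function with Rayleigh quotient $-\kappa^2$, below the continuum, so these domains are finite in number. Each of them touches both faces. Otherwise the restriction, extended by zero to a half-plane, would lie below the two-body threshold.

Suppose now that $\psi(0)=0$. By Harnack's inequality, which holds up to a Lipschitz boundary with the conditions (2), $\psi$ takes both signs in every neighborhood of the apex. A positive and a negative nodal domain then both accumulate at the apex, and each contains a path joining the two faces. These paths are disjoint, so the inner one cuts the domain of the outer one off from the apex. This contradiction shows that Eq. (15) gives all the trimers.

For equal masses, $\alpha=\pi/3$, the integral is elementary: $\Lambda(y)=L(y)-L(0)$ with

$$
L(y)=-\frac y2\cot\frac{3y}{2}-\frac{4\pi}{3\sqrt3}\,\frac{1+\cos y}{1+2\cos y}.
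\tag{17}
$$

Indeed, both $L$ and $\Lambda$ satisfy $f(y+\alpha)-f(y-\alpha)=\alpha\tan(y/2)$ and are analytic and polynomially bounded for $|\mathrm{Re}\,y|\le\alpha$. If in addition $a_{12}=a_{23}=a_2$, the right-hand side of Eq. (15) equals $L(2\phi_1)$. In terms of $\zeta=\kappa a_2/2$ and for $a_2>0$ this gives

$$
\ln\frac{a_3\zeta e^\gamma}{a_2}=\frac{2}{\zeta^2-1}\left[\frac{\pi}{3\sqrt3}+\frac{3\zeta^2-1}{\sqrt{4\zeta^2-1}}\arctan\sqrt{\frac{2\zeta+1}{2\zeta-1}}\right],
$$

which is the result of Ref. [4]. Equation (17) extends it in elementary form to $a_{12}\neq a_{23}$.

We now count the trimers, labeling the faces so that $b_1\ge b_2$. Write Eq. (15) as $F(\kappa)=\ln a_3$, where $F=R-\ln(\kappa e^\gamma/2)$. Green's identity gives $dF/d\kappa^2=-\alpha^{-1}\int_WG^2<0$, and $F\to-\infty$ for $\kappa\to\infty$. By Eq. (16), the poles of $F$ lie at $\phi_1+\phi_2=\pi+(2n+1)\alpha$, that is, at

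$$
\kappa_n^2=\frac{b_1^2+b_2^2+2b_1b_2\cos(2n+1)\alpha}{\sin^2(2n+1)\alpha},\qquad n=0,\dots,N_0-1 .
\tag{18}
$$

These are the levels found without the three-body force in Ref. [10]. If $b_1+b_2\le0$, there are none. Otherwise $\phi_1+\phi_2-\pi$ increases monotonically from 0 to $\chi=\arccos(-b_2/b_1)$ as $\kappa$ decreases to $b_1$. In this case $N_0$ is the number of integers $n\ge0$ with $(2n+1)\alpha<\chi$.

Since $F$ is monotonic between its poles, one trimer lies below the deepest level (18) and one lies between each pair of consecutive levels. One more exists precisely when $\ln a_3<F(\kappa_c+0)\equiv\ln a_3^*$. The number of trimers is therefore $N_0+1$ for $a_3<a_3^*$ and $N_0$ otherwise. When a dimer exists ($b_1>0$),

$$
\ln\frac{b_1a_3^*e^\gamma}{2}=2\Lambda(\pi-\chi)-\Lambda(\pi)+\pi\tan\frac{\pi\chi}{2\alpha}.
\tag{19}
$$

Here $\chi$ is imaginary for $b_2<-b_1$, and $a_3^*=\infty$ when $\chi$ is an odd multiple of $\alpha$.

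For two repulsive pairs we need the limit $\kappa\to0$. The Riemann–Lebesgue lemma gives $\Lambda(iT)=-T/2+c_\alpha+o(1)$ for $T\to+\infty$, so the single trimer unbinds at

$$
\ln\!\big(\sqrt{b_1b_2}\,a_3^*e^\gamma\big)=c_\alpha+\Lambda\!\Big(i\ln\frac{b_1}{b_2}\Big)-\Lambda(\pi),\qquad
c_\alpha=\int_0^\infty\!\Big[\frac1{\pi x^2}-\frac{\alpha}{\sinh\alpha x\,\sinh\pi x}\Big]dx .
\tag{20}
$$

For identical bosons the right-hand side equals $-2\pi/3\sqrt3$, in agreement with Ref. [4].

Consider, for example, $m_1=m_3$ and $a_{12}=a_{23}=a>0$, with $m=2\mu_{12}$. Then $\chi=\pi$ and

$$
a_3^*=2a\exp\!\big[\pi\tan(\pi^2/2\alpha)-\Lambda(\pi)-\gamma\big].
$$

For equal masses the tangent diverges. This resonance is the reason why the excited trimer of Ref. [4] stays bound for all $a_3$. If the middle particle is heavier than the outer ones, the excited trimer unbinds at a finite $a_3$. If it is lighter, at least two trimers always exist, and a further one appears for $a_3<a_3^*$. At $m_1/m_2=1+\sqrt2$ we have $\alpha=\pi/4$ and $\Lambda(\pi)=\pi/\sqrt2$, so a third trimer exists for $a_3<2e^{-\gamma-\pi/\sqrt2}a\approx0.12\,a$. For a very light middle particle the number of trimers grows as $\pi\sqrt{m_1/8m_2}$.

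The same function describes the continuum. Continuing to $E=k^2/m+i0$ means setting $\kappa=-ik$ and $\phi_j=\pi/2+i\beta_j$, where $\sinh\beta_j=b_j/k$. Equation (16) then yields

$$
\mathrm{Im}\,F=\frac\pi2\left[1+\tanh\frac{\pi(\beta_1+\beta_2)}{2\alpha}\right].
\tag{21}
$$

Since $F/\alpha$ is the regular part of the Green's function of $H_0$ at the apex, the bracket is the factor by which the two-body forces multiply the local density of states at the triple coincidence. It includes the atom-dimer channels and is elementary for all masses.

Finally, consider particles of arbitrary masses that can pass through each other, with pair potentials $-\delta(x_i-x_j)/\mu_{ij}a_{ij}$ and the same three-body condition. The three coincidence lines carry strengths $2b_{ij}$, with $b_{ij}$ defined as in Eq. (1). They cut the plane into six wedges. The angle $\alpha_i$ of the wedge with particle $i$ in the middle occurs twice, and $\sum_i\alpha_i=\pi$. Assign the parameter $b_{ij}$ to each side of each line, and let $F_i$ be the function $F$ for wedge $i$.

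Let $\kappa$ be large enough that $Q$ is positive in all three wedges. Equations (4) and (5) are then equivalent to

$$
\alpha R=\sum_jb_j\int_{\Gamma_j}K_0^2+\max_v\Big[2\sum_jb_j\int_{\Gamma_j}K_0v-Q(v,v)\Big].
$$

For the penetrable system, $2\pi R$ is given by the sum of six such expressions, with $v$ required to be continuous across the lines. Dropping this constraint can only increase the maximum, so

$$
F_{\rm pen}(\kappa)\le\bar F(\kappa)\equiv\frac1\pi\sum_{i=1}^3\alpha_iF_i(\kappa).
\tag{22}
$$

The function $\bar F$ is decreasing in this range of $\kappa$. If $\bar\kappa$ is a root of $\bar F=\ln a_3$ there, then $F_{\rm pen}<\ln a_3$ for all $\kappa>\bar\kappa$, and the ground-state energy is at least $-\bar\kappa^2/m$. The bound is exact for equal masses and equal couplings.

In conclusion, the trimer equation of Ref. [4] is one member of a family of closed relations, Eq. (15), that holds for all masses and all two- and three-body scattering lengths of particles in single file. The family includes systems with arbitrarily many trimers, whose number and binding thresholds follow from Eqs. (18)–(20). For mutually penetrable particles of unequal masses we have obtained only the bound (22), and not an exact equation.

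---

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[3] Y. Sekino and Y. Nishida, Phys. Rev. A **97**, 011602(R) (2018).

[4] G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, arXiv:1803.08603.

[5] Y. Nishida, arXiv:1803.06759.

[6] L. Pricoupenko, arXiv:1806.07600.

[7] T. Tanaka and Y. Nishida, arXiv:2603.28250.

[8] G. D. Malyuzhinets, Dokl. Akad. Nauk SSSR **121**, 436 (1958).

[9] J. B. McGuire and C. A. Hurst, J. Math. Phys. **13**, 1595 (1972).

[10] O. I. Kartavtsev and A. V. Malykh, arXiv:2612.44001.

[11] F. Ursell, Proc. R. Soc. London A **214**, 79 (1952).

[12] For the spectrum of a sector with equal boundary parameters, see M. Khalile and K. Pankrashkin, arXiv:1607.06848, and K. Pankrashkin, arXiv:2610.13601.

[13] M. Roseau, Commun. Pure Appl. Math. **11**, 433 (1958); see also U. T. Ehrenmark, J. Fluid Mech. **368**, 291 (1998).

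[14] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, New York, 1988).

[15] S. N. M. Ruijsenaars, J. Math. Phys. **38**, 1069 (1997).
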